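# A Near-Linear Reachability Oracle for Transmission Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ points in the plane, each with a positive transmission radius. Their transmission graph has an arc from $p$ to $q$ whenever $q$ lies within the radius of $p$. A reachability oracle decides, for two query points, whether the first can reach the second.

De Berg [CGT 2023] gave an oracle with $O(n^{3/2})$ storage and $O(\sqrt n)$ query time. An, Kadria, Mulzer and Roditty [arXiv 2026] obtained constant query time with $O(n^{3/2+\varepsilon})$ storage. We present an oracle with $O(n\,\mathrm{polylog}\,n)$ storage and $O(\mathrm{polylog}\,n)$ query time, so both bounds are optimal up to polylogarithmic factors. The oracle is deterministic and works for arbitrary radii. The same bounds hold for continuous queries, whose target is any point in the plane.

## 1 Introduction

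Let $P$ be a set of $n$ distinct points in the plane, and let $r(p)>0$ be the *transmission radius* of $p\in P$. The *transmission graph* $\mathcal G_{\rm tr}(P)$ has node set $P$ and an arc $(p,q)$ whenever $|pq|\le r(p)$. We write $p\leadsto q$ if there is a directed path, possibly of length zero, from $p$ to $q$. A *reachability oracle* is a data structure that decides whether $s\leadsto t$ for query points $s,t\in P$.

General directed graphs require $\Omega(n^2)$ bits for this task. Planar directed graphs admit linear storage and constant query time, as shown by Holm, Rotenberg and Thorup [6]. Kaplan et al. [7] reduced transmission graphs to the planar case when the ratio $\Psi$ of the largest to the smallest radius is below $\sqrt3$. They also gave oracles for larger $\Psi$, with bounds that depend on $\Psi$. An et al. [1] showed that no planar representation need exist once $\Psi>\sqrt3$. For arbitrary radii the bounds are as follows, where $\tilde O$ hides factors polylogarithmic in $n$.

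| Oracle | Storage | Query time |
|---|---|---|
| An and Oh [2] | $O(n^{5/3})$ | $O(n^{2/3})$ |
| De Berg [4] | $O(n^{3/2})$ | $O(\sqrt n)$ |
| An et al. [1] | $O(n^{3/2+\varepsilon})$ | $O(1)$ |
| An et al. [1] | $O(n^{3/2}(\log\log n)^3)$ | $O(\log\log n)$ |
| Theorem 8 | $\tilde O(n)$ | $\tilde O(1)$ |

**Our contribution and technique.** We lower the storage exponent from $3/2$ to $1$, with polylogarithmic query time. Storage of $\Omega(n\log n)$ bits is necessary, since points at positions $4^{-i}$ on a line, with radii $4^{-i}$, encode a permutation of their names. We work in the real RAM, where the preprocessing may also use floors and logarithms. Our preprocessing time is polynomial, but we do not match the subquadratic preprocessing of the earlier oracles.

Like De Berg's oracle, ours rests on clique-based separators [5]. His query tries all $O(\sqrt n)$ cliques of a separator. We instead search for the place where a path from $s$ to $t$ leaves a region around $s$. There are three ingredients.

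1. *Side queries.* We fix a system of shortest paths. With near-linear storage we can decide on which side of a closed curve, made of a few such paths, a query point lies.
2. *Ruling out one of five.* Given five candidates, the parts of the graph that are reached by only one of them occupy disjoint parts of the plane. As $K_5$ is not planar, a single side query shows that one of the candidates can be dropped. This lets us search along the boundary of a region while keeping only four candidates.
3. *Long jumps.* Reachability sets have bounded VC-dimension, so sources can share their search structures. This makes it affordable to jump from a region with $m$ points to one with $m^{1.1}$ points. A query makes $O(\log\log n)$ rounds of jumps, each multiplying the number of candidates by a constant.

Several ideas come from earlier work. The crossing property and the VC-dimension bound are from An et al. [1], who also group sources by their traces, following work such as that of Le and Wulff-Nilsen [8]. Splitting the disks on a square into bidirected cliques and transitive paths follows [1, 2], and our choice of squares follows [5, 11]. Climbing through growing regions with few candidates per region is the scheme of the planar distance oracles of Charalampopoulos et al. [3] and Long and Pettie [9]. The latter also use the first and last boundary vertex of a path in their side queries. Those oracles rely on Voronoi diagrams in a planar graph, which ingredients 1 and 2 replace.

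## 2 A hierarchy of clique-based separators

We first increase all radii by an amount so small that no new arc appears. Let $D_p$ be the *open* disk of radius $r(p)$ around $p$. Then $(p,q)$ is an arc if and only if $q\in D_p$.

**Observation 1** (cf. [1, Lemma 10]). *Let $p,q\in P$, $x\in D_p$ and $y\in D_q$. If the segments $px$ and $qy$ intersect, then $y\in D_p$ or $x\in D_q$.*

*Proof.* The triangle inequality at a common point gives $|py|+|qx|\le|px|+|qy|<r(p)+r(q)$. ∎

The *trace* of $a$ on a set $B$ is $\{b\in B: a\leadsto b\}$. An et al. [1, Theorem 2] prove that the sets $\{b:a\leadsto b\}$ have VC-dimension at most four, and likewise the sets $\{b:b\leadsto a\}$. (By Observation 1, five shattered points would give a drawing of $K_5$ in which independent edges are disjoint.) With Sauer's lemma [10] this yields the following.

**Lemma 2** ([1]). *There are $O(|B|^4+1)$ distinct traces on any set $B\subseteq P$. The same holds with all arcs reversed.*

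**Clusters.** The *scale* of $p$ is the power of two $\rho$ with $\rho\le r(p)<2\rho$. A *cluster* consists of all points of one scale $\rho$ in one cell of a grid with spacing $\rho/2$. Any two points of a cluster have arcs to each other. In each cluster $X$ we fix a point $h(X)$, its *hub*.

The set $U(X):=\bigcup_{p\in X}D_p$ is open and connected. We say that $X$ *meets* a set if $U(X)$ does. The open disk of radius $3\rho$ around $h(X)$ contains $U(X)$, and we call it the *hull* of $X$. Among the hulls of scale $\rho$, only $O(1)$ contain a given point, and $O(1+\ell/\rho)$ meet the boundary of a given square of side $O(\ell)$.

The *cluster graph* $H$ has an arc $X\to Y$ if $\mathcal G_{\rm tr}(P)$ has an arc $(p,q)$ with $p\in X$ and $q\in Y$. We fix one such pair and *draw* the arc with the segments $h(X)p$, $pq$ and $qh(Y)$. The drawing lies in $U(X)\cup U(Y)$. If $Y$ can also reach $X$ and the arc $Y\to X$ is missing, we add it, with the same drawing. This does not change reachability. From now on we work with $H$, and the query points are replaced by their clusters.

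A *chain* is a sequence $X_1,\dots,X_L$ of clusters with an arc $X_i\to X_j$ for all $i<j$. An and Oh [2] observed that the centers of disks with a common point can be partitioned into six sequences, in each of which every point has an arc to all later points. To see this, take six $60^\circ$ cones at the common point and sort each cone by decreasing radius.

**The hierarchy.** We build a rooted tree in which each node $\nu$ has an open region $\Omega_\nu$. The region of the root is the plane. We use the following notation:

- $n_\nu$ is the number of hubs in $\Omega_\nu$;
- $\mathrm{In}(\nu)$ is the set of clusters $X$ with $U(X)\subseteq\Omega_\nu$;
- $\mathrm{Bd}(\nu)$ is the set of clusters that meet the boundary of $\Omega_\nu$.

If $n_\nu\le10$, then $\nu$ is a leaf and $\mathrm{Sep}(\nu):=\mathrm{In}(\nu)$. Otherwise we choose one or two axis-parallel squares, such that no hub lies on a line through one of their sides. We intersect $\Omega_\nu$ with the open interior or exterior of each square. Those of the at most four resulting sets that contain a hub are the regions of the children; they need not be connected. The set $\mathrm{Sep}(\nu)$ consists of the clusters of $\mathrm{In}(\nu)$ that meet the boundary of a chosen square.

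Every cluster belongs to $\mathrm{Sep}(\mu)$ for exactly one node $\mu$, its *home*. The set $\mathrm{In}(\nu)$ consists of the clusters whose home is in the subtree of $\nu$. For a child $\nu'$ of $\nu$ we have
$$\mathrm{Bd}(\nu')\subseteq \mathrm{Bd}(\nu)\cup \mathrm{Sep}(\nu).\tag{1}$$
In particular, the home of a cluster in $\mathrm{Bd}(\nu)$ is a proper ancestor of $\nu$.

We will split each set $\mathrm{Sep}(\nu)$ into *ordinary* clusters and a few disjoint chains, whose members we call *chained*. At a leaf all clusters are ordinary. Below, "chain" always refers to one of these chains. Let $k_\nu$ be the number of ordinary clusters in $\mathrm{Bd}(\nu)$.

**Lemma 3.** *The hierarchy can be chosen such that*

1. *$n_{\nu'}\le0.9\,n_\nu$ for each child $\nu'$ of $\nu$, so the height is $O(\log n)$;*
2. *$\mathrm{Sep}(\nu)$ consists of $O(1)$ chains and $O(\sqrt{n_\nu})$ ordinary clusters, the latter having $O(\log n)$ different scales;*
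3. *$\sum_\nu(n_\nu+k_\nu^2)=\tilde O(n)$.*

*Proof.* Given a set $M$ of more than ten points, let $Q$ be a smallest closed axis-parallel square containing at least $|M|/10$ of them. Let $\ell>0$ be its side length, and let $Q(\tau)$ be its concentric copy scaled by $\tau\in(1,2)$. Nine squares of side $2\ell/3$ cover $Q(\tau)$. Hence its interior and its exterior each contain at most $0.9|M|$ points of $M$.

For the first square at $\nu$ we let $M$ be the set of hubs in $\Omega_\nu$, which gives part 1. For the second we let $M$ be the set of hubs of the ordinary clusters in $\mathrm{Bd}(\nu)$. We omit the second square if $k_\nu\le10$.

For each square, pick $\tau$ uniformly at random. A cluster of scale $\rho$ meets $\partial Q(\tau)$ with probability at most $12\rho/\ell$. Consider any $N$ clusters. In expectation, $O(\sqrt N)$ of those with scale at most $\ell/\sqrt N$ meet $\partial Q(\tau)$. Of those with scale in $(\ell/\sqrt N,\ell]$, at most $\sum_\rho O(\ell/\rho)=O(\sqrt N)$ do. By Markov's inequality we can therefore fix a generic $\tau$ such that $\partial Q(\tau)$ is met by

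- $O(\sqrt{n_\nu})$ clusters of $\mathrm{In}(\nu)$ of scale at most $\ell$,
- $O(\sqrt{k_\nu})$ ordinary clusters of $\mathrm{Bd}(\nu)$ of scale at most $\ell$, and
- no cluster of scale below $\ell/(48n)$.

Each cluster of $\mathrm{In}(\nu)$ of scale above $\ell$ that meets $\partial Q(\tau)$ has a disk of radius above $\ell$ that meets it. These disks can be stabbed by $O(1)$ points, so the clusters split into $O(1)$ chains. A cluster that is chained by both squares is kept in one chain only. All other clusters of $\mathrm{Sep}(\nu)$ are ordinary. This proves part 2.

For part 3, let $N_\nu$ be the number of ordinary clusters of $\mathrm{Bd}(\nu)\cup\mathrm{Sep}(\nu)$ that meet the boundary of a square of $\nu$. The ordinary clusters of $\mathrm{Bd}(\nu)$ have $O(\log^2n)$ different scales, and each scale above $\ell$ contributes $O(1)$ to $N_\nu$. Hence $N_\nu=O(\sqrt{n_\nu}+\sqrt{k_\nu}+\log^2n)$.

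Every other ordinary cluster of $\mathrm{Bd}(\nu)$ is in $\mathrm{Bd}(\nu')$ for at most one child $\nu'$. Because of the second square, each child receives at most $0.9k_\nu+10$ of them. Summing over the children,
$$\sum_{\nu'}k_{\nu'}^2\le(0.9k_\nu+10+N_\nu)(k_\nu+4N_\nu)\le0.95k_\nu^2+O(N_\nu^2+1)\le k_\nu^2+O(n_\nu+\log^4n).$$
The regions at one depth are disjoint, and each contains a hub. So the sum of $k_\nu^2$ grows by $O(n\log^4n)$ from one depth to the next, and part 3 follows. ∎

We will use three further properties, which follow directly from the construction.

- **(A)** Every neighbor of a cluster in $\mathrm{In}(\nu)$ lies in $\mathrm{In}(\nu)\cup\mathrm{Bd}(\nu)$. An arc with no endpoint in this union is drawn outside $\Omega_\nu$.
- **(B)** The chained clusters of $\mathrm{Bd}(\nu)$ belong to $O(\log n)$ chains. Any point lies in $O(\log^2n)$ hulls of ordinary clusters of $\mathrm{Bd}(\nu)$.
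- **(C)** The lines through the sides of the squares at the proper ancestors of $\nu$ cut the plane into $O(\log^2n)$ open, possibly unbounded, rectangles. Each is contained in $\Omega_\nu$ or disjoint from it. The boundary of $\Omega_\nu$ is the closure of $O(\log^2n)$ disjoint open segments, the *edges* of $\nu$.

## 3 Side queries

**Canonical paths.** We put weights on the arcs of $H$ that encourage a path to enter a chain early and to leave it late. Let $\Lambda:=4n^2$, and let $X_1,\dots,X_L$ be a chain at a node of depth $d$. An arc that enters the chain from outside at $X_i$ is charged $i\Lambda^{-d}$. An arc that leaves the chain at $X_i$ is charged $(L+1-i)\Lambda^{-d}$.

The weight of an arc is the sum of its charges plus a number in $[\eta,2\eta)$. Here $\eta>0$ is sufficiently small, and the numbers are chosen so that shortest paths are unique. We call the shortest paths *canonical*. Subpaths of canonical paths are canonical.

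An *entry path* of $\nu$ is a canonical path with at least one arc that starts at a chained cluster of $\mathrm{Bd}(\nu)$ and has all its other clusters in $\mathrm{In}(\nu)$. An *exit path* is defined in the same way, except that it ends at the chained cluster.

**Lemma 4.** *A canonical path contains at most two clusters of any chain. A node $\nu$ has $O(n_\nu\log n)$ entry and exit paths.*

*Proof.* Suppose a canonical path visits clusters $X,X',X''$ of one chain, in this order. Then $H$ has the arc $X\to X''$. Indeed, either $X$ precedes $X''$ in the chain, or the two reach each other and the arc is present as a reverse arc. Its weight is below $2\eta$, so it is a shortcut, which is a contradiction.

For the second claim, by (B) it suffices to show that an entry path is determined by its chain and its last cluster $Y$. Suppose entry paths $\pi$ and $\pi'$ start at $X_i$ and $X_j$, with $i<j$, and both end at $Y$. Let $d$ be the depth of the chain. All chains inside $\mathrm{In}(\nu)$ are deeper. So the arc $X_i\to X_j$ followed by $\pi'$ has weight at most
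$$(L+1-j)\Lambda^{-d}+2n^2\Lambda^{-d-1}+2n\eta<(L+1-i)\Lambda^{-d}.$$
This is less than the weight of $\pi$, a contradiction. Exit paths are symmetric. ∎

**Fences.** A *fence* is a closed polygonal curve made of $O(1)$ segments and the drawings of $O(1)$ canonical paths, each traversed in either direction. It may intersect itself. For a point $x$ not on a fence $Z$, let $\mathrm{side}(Z,x)\in\{0,1\}$ be the parity of the winding number of $Z$ around $x$.

A fence can have linear complexity. However, the part of a canonical path between its first and last visit to $\mathrm{Bd}(\nu)$ is determined by those two clusters. Different fences can therefore share their information.

**Lemma 5.** *Any $N$ fences can be stored with $\tilde O(n+N)$ storage such that the following holds. Given one of the fences $Z$ and a cluster $t$, we can compute in $\tilde O(1)$ time a bit that equals $\mathrm{side}(Z,h(t))$ whenever $h(t)\notin Z$.*

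*Proof.* For each node $\nu$, fix a point in each of the rectangles of (C) inside $\Omega_\nu$. For the root, take a point outside the convex hull of all fences. Let $\nu_0,\dots,\nu_e$ be the root-to-leaf sequence of nodes whose regions contain $h(t)$. Let $z_i$ be the point of the rectangle of $\nu_i$ that contains $h(t)$. Let $z_{e+1}$ be a point of the last rectangle, so close to $h(t)$ that the segment between them meets no fence that avoids $h(t)$.

The rectangles are convex and nested, so the polygonal path $\lambda_i:=z_iz_{i+1}\cdots z_{e+1}$ lies in $\Omega_{\nu_i}$. We choose all these points generically, so that all crossings considered below are proper.

The required bit is the parity of the number of crossings of $Z$ with $\lambda_0$. The $O(1)$ explicit segments of $Z$ are handled directly. It remains to find this parity for a canonical path.

*The structure.* We *register* the canonical paths of all fences, and the entry and exit paths of all nodes. The *states* of a node $\nu$ are

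- the registered paths with an endpoint in $\mathrm{In}(\nu)$, and
- the canonical paths between two ordinary clusters of $\mathrm{Bd}(\nu)$.

A registered path is a state of the first kind at $O(\log n)$ nodes. By Lemmas 3 and 4 there are thus $\tilde O(n+N)$ states in total.

For a state $\pi$ of $\nu$ we do not store the path itself. We store its crossing parity with each segment $z_iz_{i+1}$ that can occur when $\nu_i=\nu$. There are $O(\log^2n)$ such segments: one per rectangle of a child or, at a leaf, one per hub.

For each child $\nu'$ we also store a *replacement* of $\pi$, which is a list of states of $\nu'$ and of explicit arcs. If $\pi$ has an endpoint in $\mathrm{In}(\nu')$, then it is registered and is a state of $\nu'$, and it is its own replacement. Otherwise, write $\pi=\pi_1\pi_2\pi_3$, where $\pi_2$ runs from the first to the last ordinary cluster of $\mathrm{Bd}(\nu')$ on $\pi$. If there is no such cluster, put $\pi_1=\pi$. The replacement consists of the following.

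- The path $\pi_2$, if it has an arc. It is a state of $\nu'$.
- Each maximal run of clusters of $\mathrm{In}(\nu')$ on $\pi_1$, together with the cluster preceding it. By (A) and the choice of $\pi_2$, that cluster is a chained cluster of $\mathrm{Bd}(\nu')$. So this is an entry path of $\nu'$, and hence a state of $\nu'$.
- Each maximal run of clusters of $\mathrm{In}(\nu')$ on $\pi_3$, together with the cluster following it. This is an exit path of $\nu'$.
- As explicit arcs, all remaining arcs of $\pi$ with an endpoint in $\mathrm{Bd}(\nu')$.

Every item other than $\pi_2$ contains an arc incident to a chained cluster of $\mathrm{Bd}(\nu')$ or to an end of $\pi_2$. By (B) and Lemma 4 there are $O(\log n)$ items. The items are arc-disjoint. By (A), the arcs of $\pi$ that they omit are drawn outside $\Omega_{\nu'}$. The total storage is $\tilde O(n+N)$.

*The query.* Let $\mathrm{cr}$ denote crossing parity. For a state $\pi$ of $\nu_i$ with $i<e$ we have
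$$\mathrm{cr}(\pi,\lambda_i)=\mathrm{cr}(\pi,z_iz_{i+1})+\sum_\sigma\mathrm{cr}(\sigma,\lambda_{i+1})\pmod 2,$$
where $\sigma$ ranges over the replacement of $\pi$ for $\nu_{i+1}$. The first term is stored, and for $i=e$ it is the only term. We evaluate explicit arcs directly and states recursively.

At each depth, the active states are arc-disjoint subpaths of the original canonical path. Each is replaced by at most one state plus some entry and exit paths. Every new entry or exit path uses an arc of the original path incident to a chained cluster of $\mathrm{Bd}(\nu_{i+1})$, and there are $O(\log n)$ such arcs. So the number of active states grows by an additive $O(\log n)$ per level. The query time is therefore $\tilde O(1)$. ∎

## 4 The oracle

**Ruling out one of five.** An *anchored set* is a set $V$ of clusters together with an *anchor*, which is either a cluster or an open segment. In the first case the anchor is the only *root* of $V$. In the second case the roots are the clusters of $V$ that meet the segment. We require that each cluster of $V$ is joined to a root by a canonical path, in either direction, all of whose clusters are in $V$.

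Anchored sets $V_1,\dots,V_5$ are *independent* if

- they are pairwise disjoint, and no arc joins two of them;
- their anchor segments, if any, are pairwise disjoint; and
- no cluster of one set meets the anchor segment of another.

**Lemma 6.** *Let $V_1,\dots,V_5$ be non-empty independent anchored sets. Then there are indices $i\ne j$ and a fence $Z$ that avoids the hubs of $V_i\cup V_j$, such that $\mathrm{side}(Z,\cdot)$ takes one value on all hubs of $V_i$ and the other value on all hubs of $V_j$.*

*Proof.* Let $K_l$ be the union of the hubs of $V_l$ and the drawings of all arcs within $V_l$. If the anchor is a segment $I_l$, we add the following. For each root $X$ we pick $p\in X$ and $x\in D_p\cap I_l$, and add the segments $h(X)p$ and $px$. We also add the smallest closed segment containing these points $x$.

Fix a base point in $K_l$, namely the hub of the anchor or one of the points $x$. Every point of $K_l$ is joined to the base point by a *route* in $K_l$, consisting of $O(1)$ segments and one canonical path. In particular, $K_l$ is connected.

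We claim that the sets $K_l$ are pairwise disjoint. Apart from a piece of $I_l$, the set $K_l$ consists of possibly degenerate segments $px$ of the following form: $p$ belongs to a cluster of $V_l$, we have $x\in D_p$, and $x$ belongs to a cluster of $V_l$ or lies on $I_l$. Such a segment lies in $D_p$, so it misses the other anchor segments. Suppose it intersects a segment $qy$ of the same form in $K_{l'}$, where $l'\ne l$. By Observation 1 we may assume $y\in D_p$. Then an arc joins $V_l$ to $V_{l'}$, or a cluster of $V_l$ meets $I_{l'}$. Both are excluded, which proves the claim.

Let $K_0$ be the boundary of a large triangle with $K_1,\dots,K_5$ in its interior. We give it a base point and routes along its sides. Triangulate this triangle, using only vertices on $K_0\cup\dots\cup K_5$, such that each $K_l$ is a subcomplex. A planar graph has no $K_5$-minor. Hence there are distinct $i,j\in\{1,\dots,5\}$ such that no edge of the triangulation joins $K_i$ to $K_j$.

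Let $W$ be the union of the closed triangles that have a vertex in $K_i$. Then $K_i$ lies in the interior of $W$, and $K_j$ is disjoint from $W$. Let $E$ be the set of edges on the boundary of $W$. Every vertex has even degree in $E$, and $E$ avoids $K_i\cup K_j$. Viewed as a cycle modulo 2, it has side 1 on $K_i$ and side 0 on $K_j$.

Extend each edge of $E$ at both ends by the route to the corresponding base point, using one fixed route per vertex. Each route is used an even number of times, so the sum modulo 2 is still $E$. The extended edges form a multigraph with even degrees on the four base points of the sets other than $K_i$ and $K_j$. Decompose it into cycles of length at most four.

Each of these cycles is a fence that avoids $K_i\cup K_j$. Its side is thus constant on $K_i$ and constant on $K_j$. Sides add modulo 2, so for at least one cycle the two constants differ. ∎

A *test* for independent anchored sets $V_1,\dots,V_5$ takes a cluster $t$ and returns an index $l$ with $t\notin V_l$. If some set is empty, the test always returns its index. Otherwise it makes a side query with the fence of Lemma 6. It returns $j$ if the answer is the side of $V_i$, and $i$ if not. This is correct when $t\in V_i\cup V_j$, and for any other $t$ both answers are correct.

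By Lemma 5, any $\tilde O(n)$ tests can be stored with $\tilde O(n)$ storage, and each runs in $\tilde O(1)$ time.

**Jumping to the boundary of a region.** Let $a$ be a cluster with home $\mu$. A node $\nu$ other than the root is *eligible* for $a$ if it is $\mu$ or an ancestor of $\mu$, and $n_\nu\le n_\mu^{1.1}$.

**Lemma 7.** *There is a structure with $\tilde O(n)$ storage for the following task. Given a cluster $a$, a node $\nu$ eligible for $a$, and a cluster $t\notin\mathrm{In}(\nu)$, it reports in $\tilde O(1)$ time $O(1)$ clusters of $\mathrm{Bd}(\nu)$. All of them are reachable from $a$, and if $a\leadsto t$ then at least one of them reaches $t$. The same holds with all arcs reversed.*

*Proof.* We first describe a *tournament* on a fixed list of $\tilde O(1)$ clusters. For any five members $X_1,\dots,X_5$, let $V_l$ be the set of clusters reachable from $X_l$ and from none of the other four, with anchor $X_l$. Any path from $X_l$ to a cluster of $V_l$ stays in $V_l$, and no arc joins two of these sets. So they are independent anchored sets, and we store a test for them.

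If the test returns $l$, we discard $X_l$. This is safe: if $X_l\leadsto t$, then one of the other four also reaches $t$. With $\tilde O(1)$ stored tests we can thus reduce the list to at most four clusters, one of which reaches $t$ if any member of the list does.

By (A), every walk from $a$ to $t$ visits $\mathrm{Bd}(\nu)$. We distinguish two cases and report the union of the clusters found for them.

*Case 1: some walk from $a$ to $t$ visits a chained cluster of $\mathrm{Bd}(\nu)$.* For each chain, we list its first cluster that lies in $\mathrm{Bd}(\nu)$ and is reachable from $a$, if there is one. By (B) the list has length $O(\log n)$, and one of its members reaches $t$. We run a tournament on it. Over all pairs $(a,\nu)$ this needs $\tilde O(n)$ tests.

*Case 2: $a\leadsto t$, but no walk from $a$ to $t$ visits a chained cluster of $\mathrm{Bd}(\nu)$.* For an open segment $I$ contained in an edge of $\nu$, let $B(I)$ be the set of ordinary clusters that meet $I$. Thus $B(I)\subseteq\mathrm{Bd}(\nu)$. Let $A(I)$ be the trace of $a$ on $B(I)$. Call $I$ *good* if some cluster of $A(I)$ reaches $t$.

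Since the sets $U(X)$ are open, some edge of $\nu$ is good. For the same reason, if we cut a good segment at a point, one of the two open parts is good.

*Discarding a segment.* Consider five disjoint segments $I_1,\dots,I_5$. Let $V_l$ be the set of clusters $Y$ such that

- $Y$ is reachable from $A(I_l)$, but not from $A(I_{l'})$ for any $l'\ne l$, and
- no walk from $A(I_l)$ to $Y$ contains a chained cluster of $\mathrm{Bd}(\nu)$.

We give $V_l$ the anchor $I_l$. Any path from $A(I_l)$ to a cluster of $V_l$ stays in $V_l$, so $V_l$ is an anchored set. By the first condition the five sets are disjoint and no arc joins two of them.

Suppose $Y\in V_l$ meets $I_{l'}$, where $l'\ne l$. Then $Y\in\mathrm{Bd}(\nu)$, so $Y$ is ordinary by the second condition. As $a\leadsto Y$, we get $Y\in A(I_{l'})$, contradicting the first condition. Hence the sets are independent.

Suppose their test returns $l$, and $I_l$ is good. In Case 2 the cluster $t$ satisfies the second condition. Since $t\notin V_l$, one of the other four segments is good as well. So we may discard $I_l$. Note that the test depends on $a$ only through the traces $A(I_1),\dots,A(I_5)$.

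*The search structure.* Cut each edge of $\nu$ where it meets the boundary of the hull of an ordinary cluster of $\mathrm{Bd}(\nu)$. This gives at most $2k_\nu+1$ pieces per edge. Build a balanced binary tree on the pieces of each edge, and identify each tree node with the open segment it spans. A hull that meets a leaf contains it, so $|B(I)|=O(\log^2n)$ for every leaf $I$, by (B). It follows that
$$\sum_I\big(|B(I)|+1\big)=\tilde O(k_\nu+1),\tag{2}$$
where the sum is over all nodes of all these trees.

Put $w:=n_\nu+k_\nu^2$ and $g:=1+\lfloor(\log_2w)/100\rfloor$. The trees have height $O(g)$. Divide them into *blocks*, which are subtrees of height at most $g$, such that each bottom node of a block is a leaf or the root of another block. We do this so that any root-to-leaf path passes through $O(1)$ blocks. A block has $O(w^{0.01})$ nodes.

We store the following records. In each case we consider only traces of clusters $a$ for which $\nu$ is eligible.

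- For each trace on the ordinary clusters of $\mathrm{Bd}(\nu)$, we store the tests for all sets of five edges.
- For each block with root $I$ and each trace $A(I)$, we store the tests for all sets of five disjoint segments in the block. These are $O(w^{0.05})$ tests.
- For each leaf $I$ and each trace $A(I)$, we store the list $A(I)$ and its tournament.

A trace on $B(I)$ determines the traces for all subsegments of $I$. So each record can store pointers to the records for the edges, or for the bottom nodes of its block. Each pair $(a,\nu)$ stores a pointer to its record of the first kind.

*The search.* We first reduce the set of edges to at most four, and then treat each survivor separately. Within a block we maintain at most four disjoint segments, starting with the root. We repeatedly replace each segment that is not a bottom node by its two children, and discard segments until at most four remain. After $g$ rounds we have at most four bottom nodes, one of which is good if the root was. We continue from each of them separately.

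As a path passes through $O(1)$ blocks, we end with $O(1)$ leaves, one of which is good. We run their tournaments and report the survivors. The search uses $\tilde O(1)$ tests. Whether or not Case 2 applies, it reports only clusters of $\mathrm{Bd}(\nu)$ that are reachable from $a$.

*Storage.* Let $m$ be the number of records of the first kind. If $\nu$ is eligible for a cluster with home $\mu$, then $n_\mu\ge n_\nu^{1/1.1}$. There are at most $n_\nu^{0.1}$ such nodes $\mu$ at each depth. Each has $O(\sqrt{n_\nu})$ ordinary clusters and $O(1)$ chains. The traces of the clusters in a chain are nested, so a chain contributes at most $k_\nu+1$ traces. Hence $m=\tilde O(w^{0.6})$.

By Lemma 2, the number of traces $A(I)$ for a fixed segment $I$ is
$$O\big(\min(m,|B(I)|^4)+1\big)=O\big(m^{3/4}|B(I)|+1\big).$$
By (2), the total number of records for $\nu$ is therefore $\tilde O(m+m^{3/4}w^{1/2})=\tilde O(w^{0.95})$. Each record holds $\tilde O(w^{0.05})$ tests and pointers, which gives $\tilde O(w)$ for the node $\nu$. By Lemma 3, the sum over all nodes is $\tilde O(n)$.

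For the reversed statement, reverse every reachability relation in this proof, and in Case 1 list the last cluster of each chain that lies in $\mathrm{Bd}(\nu)$ and reaches $a$. Lemma 2 holds in both directions. The definitions of anchored sets and independence do not depend on the direction, so the same tests are available. ∎

**Putting it together.** We now apply Lemma 7 repeatedly, first from the source and then from the target.

**Theorem 8.** *Let $P$ be a set of $n$ points in the plane with arbitrary transmission radii. There is a reachability oracle for $\mathcal G_{\rm tr}(P)$ with $O(n\,\mathrm{polylog}\,n)$ storage and $O(\mathrm{polylog}\,n)$ worst-case query time. It can be constructed deterministically in polynomial time.*

*Proof.* Besides both versions of Lemma 7, we store tables that decide $z\leadsto b$ for every node $\mu$, every $z\in\mathrm{Sep}(\mu)$ and every $b\in\mathrm{Sep}(\mu)\cup\mathrm{Bd}(\mu)$.

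- If both clusters are ordinary, we store the answer. This takes $O(n_\mu+k_\mu^2)$ storage.
- To handle chained $b$, each $z$ stores the first cluster it can reach in each of the $O(\log n)$ chains at $\mu$ and its ancestors.
- To handle chained $z$ and ordinary $b$, each ordinary $b\in\mathrm{Sep}(\mu)\cup\mathrm{Bd}(\mu)$ stores the last cluster that reaches it in each chain at $\mu$.

By Lemma 3 the tables use $\tilde O(n)$ storage.

Let $s$ and $t$ be the query clusters. We *climb* from $s$ towards $t$, starting with the single candidate $s$. A candidate $a$ with home $\mu$ is *final* if $t\in\mathrm{In}(\mu)$. If $a$ is not final, let $\nu$ be the highest node eligible for $a$ with $t\notin\mathrm{In}(\nu)$. It exists because $\mu$ qualifies. We replace $a$ by the $O(1)$ clusters reported by Lemma 7. Throughout, all candidates are reachable from $s$, and if $s\leadsto t$ then one of them reaches $t$.

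The home $\mu'$ of a new candidate is a proper ancestor of $\nu$, so $n_{\mu'}>10$. By the choice of $\nu$, either the new candidate is final or $n_{\mu'}>n_\mu^{1.1}$. The recursion thus has depth $O(\log\log n)$ and constant branching. It produces $2^{O(\log\log n)}=\tilde O(1)$ final candidates.

For each final candidate $z$, with home $\mu$, it remains to decide whether $z\leadsto t$. We climb from $t$ towards $z$, using the reversed version of Lemma 7. This gives $\tilde O(1)$ clusters $b$, each with home at $\mu$ or above, such that $z\leadsto t$ if and only if $z\leadsto b$ for one of them.

We claim that each such $b$ lies in $\mathrm{Sep}(\mu)\cup\mathrm{Bd}(\mu)$. The home of $t$ is in the subtree of $\mu$. So if $t$ is already final, then $t\in\mathrm{Sep}(\mu)$. Otherwise, every node $\nu$ used in the second climb lies on the path from the home of $t$ to the root and has $z\notin\mathrm{In}(\nu)$. It is therefore a proper descendant of $\mu$. As $b\in\mathrm{Bd}(\nu)$ for such a node, and the home of $b$ is $\mu$ or higher, the claim follows from (1). Hence the tables decide whether $z\leadsto b$, and the total query time is $\tilde O(1)$.

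Finally, every step of the construction takes polynomial time. The conditions on $\tau$ in Lemma 3 change at only polynomially many values, so a suitable $\tau$ can be found by trying all intervals. Ties between paths can be broken lexicographically. Each fence is computed from graph searches and a triangulation of polynomial size. ∎

**Extension to continuous reachability queries.** In a continuous query the target $t$ is an arbitrary point in the plane. The question is whether $s$ reaches some $q\in P$ with $|qt|\le r(q)$. De Berg [4] gives a structure of size $O(n\log n)$ that finds, in $O(\log^2n)$ time, at most six points of $P$ with the following property: the answer is positive if and only if $s$ reaches one of them. We build it for the original radii and make six queries to our oracle.

**Corollary 9.** *Continuous reachability queries in $\mathcal G_{\rm tr}(P)$ can be answered in $O(\mathrm{polylog}\,n)$ time with $O(n\,\mathrm{polylog}\,n)$ storage.*

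## 5 Concluding remarks

Up to polylogarithmic factors, reachability in transmission graphs with arbitrary radii needs no more storage or query time than in planar graphs. The exponents of our logarithms are large, particularly in the query time, and we have not tried to optimize them. For constant query time, the $O(n^{3/2+\varepsilon})$ storage of An et al. [1] remains the best known bound, and we do not know whether near-linear storage is possible.

Two other questions remain open. The first is whether the oracle can be built in near-linear time. The second is whether similar bounds hold for approximate hop distances. Our tests discard a candidate whenever another one also reaches the target, however long its path is, so they do not preserve distances.
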